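\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rd}{\mathrm{d}}

\title[A short proof of exposedness]{A short proof that elementary positive maps are exposed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\baselineskip}{1.1\baselineskip}
\begin{abstract}
A theorem of Marciniak says that, for every operator $A$ between finite dimensional Hilbert spaces, the maps $X\mapsto AXA^*$ and $X\mapsto AX^{\rT}A^*$ generate exposed rays of the cone of positive maps. We prove it by separation of variables. The proof is self-contained and treats all non-zero operators $A$ in the same way, whatever their rank.
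\end{abstract}
\maketitle

\section{Introduction}
We first fix the notation. Throughout, $\cK$ and $\cH$ are finite dimensional complex Hilbert spaces, with inner products linear in the second variable, and $\fB(\cK)$, $\fB(\cH)$ are their algebras of operators. The symbol $xy^*$ stands for the operator $z\mapsto\langle y,z\rangle x$. Each space carries a fixed conjugation $x\mapsto\overline{x}$, and $\rT$ is the associated transposition, so that $(xx^*)^{\rT}=\overline{x}\,\overline{x}^*$.

Let $\fP$ be the cone of positive linear maps from $\fB(\cK)$ to $\fB(\cH)$. Let $\fS$ be the cone of finite sums of tensors $X\otimes Y$ with $X\in\fB(\cH)$ and $Y\in\fB(\cK)$ positive. It is the dual cone of $\fP$ for the bilinear pairing
$$\langle\psi,X\otimes Y\rangle_{\rd}=\Tr\left(\psi(Y)X^{\rT}\right)$$
(see \cite{Sto86,EK00}). A map $\phi\in\fP$ is an {\em exposed point} of $\fP$ if some $Z\in\fS$ {\em exposes} it, that is,
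$$\{\psi\in\fP:\,\langle\psi,Z\rangle_{\rd}=0\}=\{\lambda\phi:\,\lambda\geq 0\}.$$

To a map $\psi\in\fP$ we attach the non-negative function
\begin{equation}\label{e:q}
q_\psi(\xi,\eta)=\langle\xi,\psi(\eta\eta^*)\xi\rangle
=\langle\psi,\overline{\xi}\,\overline{\xi}^*\otimes\eta\eta^*\rangle_{\rd},
\qquad\xi\in\cH,\ \eta\in\cK.
\end{equation}
It determines $\psi$, because an operator is determined by its quadratic form and the operators $\eta\eta^*$ span $\fB(\cK)$. In each variable separately, $q_\psi$ is the quadratic form of a positive operator. For fixed $\eta$ this operator is $\psi(\eta\eta^*)$, and for fixed $\xi$ it is the density operator of the positive functional $Y\mapsto\langle\xi,\psi(Y)\xi\rangle$.

Exposed points are of interest because every extremal element of $\fP$ is a limit of them, by the theorem of Straszewicz \cite{Str35}. The basic examples are the maps
\begin{equation}\label{e:maps}
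\phi(X)=AXA^*\quad\mbox{and}\quad\phi(X)=AX^{\rT}A^*,\qquad X\in\fB(\cK),
\end{equation}
where $A:\cK\to\cH$ is linear. Yopp and Hill \cite{YH05} showed that they are always extremal, and that they are exposed when the rank of $A$ is $1$ or $\dim\cK$. Marciniak \cite{Mar13} removed the restriction on the rank. His proof invokes the classification of rank $1$ non-increasing positive maps \cite[Theorem 2.2]{Mar10}, which rests on a linear preserver theorem of Lim, and then examines the three resulting classes. Kye \cite{Kye23} gave two further proofs, after reducing the problem to the identity map by the singular value decomposition and a compression argument. The first determines a Choi matrix entry by entry, using a criterion for block-positivity of its $4\times 4$ submatrices. The second verifies a sufficient condition of Woronowicz by a dimension count.

The purpose of this note is to give a proof which needs no classification, no reduction to the identity map and no computation in coordinates. Its starting point is not new. The passage to condition (\ref{e:zeros}) below is the usual bidual criterion \cite{EK00}, which we derive directly, and the left equality in (\ref{e:sep}) is the opening step of \cite{Mar13}. The symmetry between the two variables is also familiar: Kye's reduction uses it in the form of passing to the adjoint map. Our observation is that, once Marciniak's step has been taken in both variables, comparing the two results finishes the proof.

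\section{Main result}
\begin{theorem}[Marciniak \cite{Mar13}]\label{t}
For every linear operator $A:\cK\to\cH$, both maps in (\ref{e:maps}) are exposed points of $\fP$.
\end{theorem}

We use one standard fact, in which $v=0$ is allowed.

\begin{lemma}\label{l}
Let $R$ be a positive operator and $v$ a vector such that $\langle x,Rx\rangle=0$ whenever $x\perp v$. Then there is $c\geq 0$ such that $\langle x,Rx\rangle=c\,|\langle v,x\rangle|^2$ for all $x$.
\end{lemma}
\begin{proof}
Since $\langle x,Rx\rangle=\Vert R^{1/2}x\Vert^2$, the operator $R$ vanishes on $\{v\}^\perp$. Being selfadjoint, it has its range in $\bC v$. Hence $R=c\,vv^*$ for some $c\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t}]
Let $\phi(X)=AXA^*$, so that $q_\phi(\xi,\eta)=|\langle\xi,A\eta\rangle|^2$. Among the tensors $\overline{\xi}\,\overline{\xi}^*\otimes\eta\eta^*$ with $\langle\xi,A\eta\rangle=0$, choose finitely many whose linear span contains all the others. Let $Z\in\fS$ be their sum. By (\ref{e:q}), $\langle\phi,Z\rangle_{\rd}=0$.

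Conversely, let $\psi\in\fP$ and $\langle\psi,Z\rangle_{\rd}=0$. The pairings of $\psi$ with the chosen tensors are non-negative and add up to zero, so they all vanish. By linearity,
\begin{equation}\label{e:zeros}
q_\psi(\xi,\eta)=0\quad\mbox{whenever}\quad\langle\xi,A\eta\rangle=0.
\end{equation}
For $A=0$ this says that $\psi=0$, as required, so let $A\neq 0$. Apply Lemma \ref{l} to $q_\psi(\cdot,\eta)$ with $v=A\eta$, and to $q_\psi(\xi,\cdot)$ with $v=A^*\xi$. We obtain numbers $c(\eta)\geq 0$ and $d(\xi)\geq 0$ such that
\begin{equation}\label{e:sep}
c(\eta)\,|\langle\xi,A\eta\rangle|^2=q_\psi(\xi,\eta)=d(\xi)\,|\langle\xi,A\eta\rangle|^2,
\qquad\xi\in\cH,\ \eta\in\cK.
\end{equation}
Fix $\xi_0$ with $A^*\xi_0\neq 0$ and put $\lambda=d(\xi_0)$. Taking $\xi=\xi_0$ in (\ref{e:sep}) gives $c(\eta)=\lambda$ for every $\eta$ outside the hyperplane $\{A^*\xi_0\}^\perp$. Thus $q_\psi(\cdot,\eta)=\lambda q_\phi(\cdot,\eta)$ for a dense set of vectors $\eta$, and by continuity for all $\eta$. Therefore $\psi=\lambda\phi$, and $Z$ exposes $\phi$.

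Finally, the tensor $Z'=(\mathrm{id}\otimes\rT)(Z)$ belongs to $\fS$ and satisfies $\langle\psi,Z'\rangle_{\rd}=\langle\psi\circ\rT,Z\rangle_{\rd}$ for all $\psi\in\fP$. As $\psi\mapsto\psi\circ\rT$ is an involution of $\fP$, it follows that $Z'$ exposes $\phi\circ\rT$, which is the map $X\mapsto AX^{\rT}A^*$.
\end{proof}

\end{document}
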